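\documentclass{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title[Extreme points of Rauzy fractals and tilings]{Extreme points of Rauzy fractals and tilings from symmetric and linear mod~1 transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Barge, the greedy $\beta$-transformation gives a tiling for every Pisot unit~$\beta$. Kalle and Steiner found that this can fail when the domain $[0,1)$ is shifted. We prove that such failures are rare. For every Pisot unit $\beta$ of degree $d\ge3$, the map $\beta x+\alpha \bmod 1$ gives a tiling for all $\alpha\in[0,1)$ outside an explicit set of measure at most $26/\beta$. For almost all Pisot units of any given degree $d\ge3$, it gives a tiling for every~$\alpha$, and in particular the symmetric $\beta$-transformation does. The associated subshift need not be sofic. The proofs rest on a new criterion: a tiling is obtained as soon as no two tiles are extremal in the same generic direction at the same point.
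\end{abstract}

\maketitle

\section{Introduction}

The constructions of Rauzy (\cite{Rauzy82}) and Thurston (\cite{Thurston89}) attach a family of fractal tiles in $\R^{d-1}$ to the greedy transformation $\beta x \bmod 1$, where $\beta$ is a Pisot unit of degree~$d$. The Pisot conjecture for $\beta$-expansions states that this family is a tiling. Akiyama (\cite{Akiyama02}) showed that the conjecture is equivalent to a weak finiteness property~(W), which was verified for cubic units and some other classes in~\cite{ARS04}. Barge (\cite{Barge16,Barge18}) then proved it in full. His argument makes essential use of the fact that every branch of the greedy transformation starts at~$0$.

Kalle and Steiner (\cite{KS12}) extended the construction to piecewise linear maps with constant slope~$\beta$. Their main examples include the maps $\beta x \bmod 1$ on a shifted domain $[\ell,\ell+1)$. These are conjugate to the linear mod~$1$ transformations $\beta x+\alpha \bmod 1$, with $\alpha=(\beta-1)\ell$. The choice $\ell=-1/2$ gives the symmetric $\beta$-transformation of Akiyama and Scheicher (\cite{AS07}). Kalle and Steiner proved that, under mild conditions, the tiles form a multiple tiling. They discovered that the symmetric $\beta$-transformation gives a double tiling for two cubic units, and raised the question of why this happens for these numbers and not for many others. Hejda (\cite{Hejda18}) showed that the covering degree is $d-1$ for the $d$-Bonacci number, and reduced the tiling question for $\beta<2$ to the same question for a map with two branches. In the positive direction, the finiteness results of \cite{AS07} settle the symmetric case for quadratic units $\beta>2$ and for part of the cubic ones, and a single sofic example can be decided by an algorithm (\cite{ST09}). We know of no earlier result that gives a tiling for a shifted domain, other than the lazy one, for all large Pisot units or for most Pisot units of a given degree.

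\smallskip
In this paper, we prove results of both kinds for $d\ge3$. They are contained in Theorem~\ref{t:main}. First, a tiling is obtained whenever the first two images of the two endpoints stay at distance at least $3/\beta$ from the endpoints. This condition involves neither the degree nor the conjugates of~$\beta$, and it holds for all $\alpha$ outside a set of measure at most $26/\beta$. Second, a tiling is obtained for \emph{every} $\alpha$ when
\[
\beta>\Big(\frac{15\log\beta}{(1-\rho)^3}\Big)^d,
\]
where $\rho$ is the largest modulus of the other conjugates of~$\beta$. Almost all Pisot units of degree $d$ satisfy this inequality. So, for large $\beta$ of a given degree, the tiling property can fail only if two things happen together: an endpoint nearly returns to an endpoint within two steps, and a conjugate of $\beta$ lies close to the unit circle.

In Section~\ref{s:merge}, we recall the construction of the tiles and reduce the tiling property to the statement that the merging of two orbits does not depend on their position. In Section~\ref{s:relations}, we show that, if it does depend on the position, then finitely many subsets of tiles have linearly dependent indicator functions. In Section~\ref{s:extreme}, we look at the convex hull of these subsets and find two tiles with a common extreme point. Extreme points solve an optimization problem for the digits, and we analyze this problem to rule out common ones. Up to that stage, the subshift is assumed to be sofic. Section~\ref{s:tilings} removes this assumption and contains the main theorem and its consequences.

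Several ingredients have earlier sources. Merging of orbits is the eventual coincidence used in \cite{BK06,Barge16,Barge18}. The comparison of volume and boundary in Section~\ref{s:relations} follows the pattern of Moore's Garden of Eden argument (\cite{Moore62}). Convex hulls of self-affine tiles were studied through their digits by Strichartz and Wang (\cite{SW99}). The perturbation argument in Section~\ref{s:tilings} is in the spirit of Keller (\cite{Keller82}).

We do not obtain a complete classification. In particular, we do not decide whether the symmetric $\beta$-transformation gives a tiling for all Pisot units $\beta>2$.

\section{Tiles and merging orbits} \label{s:merge}

\subsection{The tiling property}

Let $\beta>2$ be a Pisot unit of degree $d\ge3$, with other conjugates $\beta_2,\ldots,\beta_d$, and put $\Lambda=\Z[\beta]$ and $\rho=\max_{j\ge2}|\beta_j|$. For $\ell\in\R$, set $r=\ell+1$, $X=[\ell,r)$ and
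\[
Tx=\beta x-b(x),\qquad b(x)=\lfloor\beta x-\ell\rfloor\qquad(x\in X).
\]
The discontinuities of $T$ are called \emph{cuts}. Let $\widetilde T$ be the left-continuous version of $T$ on $(\ell,r]$, and write
\[
\ell_k=T^k\ell,\qquad r_k=\widetilde T^kr\qquad(k\ge0).
\]

We use the notation of \cite{KS12}. The companion matrix $M$ of $\beta$ has eigenvectors $\mathbf v_1,\ldots,\mathbf v_d$ with sum $(1,0,\ldots,0)^t$, and $H\subset\R^d$ is its contracting hyperplane. If $\Gamma_j$ denotes the embedding of $\Q(\beta)$ with $\Gamma_j(\beta)=\beta_j$, then $\Phi(x)=\sum_{j\ge2}\Gamma_j(x)\mathbf v_j\in H$ and $\Psi(x)=x\mathbf v_1+\Phi(x)$. A \emph{past} of $x\in X$ is a sequence $(x_k)_{k\ge0}$ in $X$ with $x_0=x$ and $Tx_{k+1}=x_k$. Put
\[
\D_x=\Big\{\sum_{k\ge0}b(x_{k+1})\,\Phi(\beta^k):\ (x_k)\text{ is a past of }x\Big\},\qquad
\widehat X=\bigcup_{x\in X}(x\mathbf v_1-\D_x).
\]
We say that we are in the \emph{finite case} if $\ell\in\Q(\beta)$ or $\ell_k=r_k$ for some~$k$. This is the condition of \cite{KS12} that the set $\mathcal V$ is finite. The following facts are proved in \cite[Sections~3 and~4]{KS12}.

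\begin{itemize}
\itemsep3pt
\item[(K1)] The map $\Phi$ is injective, $M\Phi(x)=\Phi(\beta x)$ and $\Psi(\Lambda)=\Z^d$. For every bounded non-degenerate interval~$J$, the set $\Phi(\Lambda\cap J)$ is uniformly discrete and relatively dense in~$H$.
\item[(K2)] The translates of $\widehat X$ by $\Z^d$ cover $\R^d$ up to a null set. The map $\widehat T$, given by $\widehat T\mathbf x=M\mathbf x-\Psi(b(x))$ for $\mathbf x\in x\mathbf v_1-\D_x$, is a bijection of $\widehat X$ outside an invariant null set. It is a natural extension of~$T$.
\item[(K3)] The sets $\D_x$ are compact and uniformly bounded, and $\D_x=\bigcup_{y\in T^{-1}\{x\}}\big(M\D_y+\Phi(b(y))\big)$.
\item[(K4)] Points of $\Q(\beta)$ have finite orbits under $T$ and under $\widetilde T$.
\item[(K5)] In the finite case, $X$ is a finite union of intervals on which $\D_x$ is constant, and the union in (K3) is disjoint up to null sets. If moreover all $\D_x$ have positive measure, then each of them is the closure of its interior, and $\{\Phi(x)+\D_x\}_{x\in\Lambda\cap X}$ is a multiple tiling of~$H$. It is a tiling if and only if (W) holds, and if and only if the translates in (K2) are disjoint up to null sets.
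\end{itemize}

\begin{defn}[Tiling property, merging]
The map $T$ has the \emph{tiling property} if the translates of $\widehat X$ by $\Z^d$ are disjoint up to null sets. Two points $x,y\in X$ \emph{merge}, written $x\sim y$, if $T^nx=T^ny$ for some $n\ge0$.
\end{defn}

Since $\beta$ is a unit, $x\sim y$ implies $x-y\in\Lambda$.

\begin{lemma}\label{l:onto}
Every non-degenerate interval in $X$ has a subinterval that some power of $T$ maps affinely onto~$X$. In the finite case, all sets $\D_x$ have positive measure.
\end{lemma}

\begin{proof}
An interval with two cuts in its interior has a subinterval that $T$ maps affinely onto~$X$. Any other interval has a subinterval of at least half its length on which $T$ is affine, and the image of this subinterval is longer than the original interval by a factor of at least $\beta/2>1$. The second alternative cannot be repeated forever, which proves the first statement. In the finite case, $\D_y$ has positive measure for all $y$ in some interval, by (K2) and~(K5). By the first statement and (K3), every $\D_x$ contains an affine copy of such a set.
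\end{proof}

In the finite case, the tiling property therefore means that the multiple tiling of $H$ is a tiling.

\begin{lemma}\label{l:mergetile}
Suppose that, for every $z\in\Lambda$, almost every $x\in X\cap(X-z)$ merges with $x+z$. Then $T$ has the tiling property.
\end{lemma}

\begin{proof}
Let $z\neq0$, and suppose that $\mathbf x\in x\mathbf v_1+H$ and $\mathbf x+\Psi(z)$ both lie in~$\widehat X$. Then
\[
\widehat T^n(\mathbf x+\Psi(z))-\widehat T^n\mathbf x=\Psi\big(T^n(x+z)-T^nx\big).
\]
If $x\sim x+z$, this vanishes for some~$n$, so one of the two points lies in the null set of~(K2).
\end{proof}

\subsection{Layers}

From here to the end of Section~\ref{s:extreme}, we assume that $\ell\in\Q(\beta)$. Let $E$ be the set consisting of the cuts and of all $\ell_k$ and $r_k$, $k\ge0$. It is finite by~(K4). The components of $X\setminus E$ are called \emph{cells}. If $e\in E$, $a\in\Z$ and $\beta e-a\in[\ell,r]$, then $\beta e-a\in E$. Hence $\beta E\subseteq E+\Z$, and we have the following Markov property.
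\begin{itemize}
\item[(M)] If an interval $J$ lies in a cell, $a\in\Z$, and $(J+a)/\beta$ meets~$X$, then $(J+a)/\beta$ lies in a cell.
\end{itemize}
In particular, $\D_x$ is constant on each cell. For $s\in\R$, put
\[
L_s=(s+\Lambda)\cap X,\qquad \T^s_x=\Phi(x-s)+\D_x\quad(x\in L_s).
\]
The family $\{\T^s_x\}_{x\in L_s}$ is locally finite by~(K1). By (K3) and (K5),
\begin{equation}\label{e:sub}
\T^{\beta s}_x=\bigcup_{y\in T^{-1}\{x\}}M\,\T^s_y\qquad(x\in L_{\beta s}),
\end{equation}
and this union is disjoint up to null sets.

We call $s\in\R$ \emph{generic} if every point of $L_s$ has a dense orbit. By (M) and Lemma~\ref{l:onto}, $T$ is a piecewise affine Markov map with primitive transition matrix, so almost every $s$ is generic. The set of generic numbers is invariant under translation by $\Lambda$ and multiplication by~$\beta^{\pm1}$. The orbit of a generic point avoids the cuts. Hence, if $x$ is generic and $x\sim x+z$, then $x'\sim x'+z$ for all $x'$ close to~$x$.

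\begin{lemma}\label{l:layer}
Let $s$ be generic, and let $C\subseteq L_s$ be an equivalence class of~$\sim$. Then $\sum_{y\in C}1_{\T^s_y}=1$ almost everywhere on~$H$.
\end{lemma}

\begin{proof}
Let $x\in C$. By \eqref{e:sub}, the set $U_n=M^{-n}\T^{\beta^ns}_{T^nx}$ is the union of the tiles $\T^s_y$ with $T^ny=T^nx$, and these are disjoint up to null sets. The sets $U_n$ increase, and we have to show that they exhaust~$H$.

Fix a cell $J$, and let $\D$ be the value of $\D_y$ on~$J$. Iterating (K3) $m$ times divides $\D$ into sets whose diameters tend to $0$ as $m\to\infty$. For large~$m$, one of them lies in $\D$ together with its $\eta$-neighborhood, for some $\eta>0$. By~(M), it corresponds to an open interval $J_0$ that $T^m$ maps affinely onto~$J$. Whenever $T^nx\in J_0$, we get
\[
\T^s_x+M^{-n-m}B(\mathbf 0,\eta)\subseteq U_{n+m}.
\]
This happens for infinitely many~$n$, and $M^{-1}$ is expanding on~$H$.
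\end{proof}

Consider the following property.
\begin{itemize}
\item[(C)] If $z\in\Lambda$ and $J$ is an open interval such that each of $J$ and $J+z$ lies in a cell, then either all generic $x\in J$ merge with $x+z$, or none of them does.
\end{itemize}

\begin{lemma}\label{l:C}
If (C) holds, then any two generic points of $X$ whose difference is in $\Lambda$ merge.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:onto}, some $T^k$ has an affine inverse branch that maps $X$ into a cell. This branch preserves merging and genericity. Applying (C) to the image of $X\cap(X-z)$, we see that, for $z\in\Lambda\cap(-1,1)$, either all generic $x\in X\cap(X-z)$ merge with $x+z$, or none does. Call $z$ \emph{good} in the first case.

The number $1/\beta$ is good, because $T(x+1/\beta)=Tx$. If $z$ is good, then so is $-z$. So is $z/\beta$, as we see by applying an inverse branch of $T$ that is defined on all of~$X$. Thus $\pm\beta^{-k}$ is good for every $k\ge1$.

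Now let $x,y\in X$ be generic with $y-x\in\Lambda$, and write $y-x$ as a sum of terms $\pm\beta^{-k}$, $k\ge1$. Starting from~$x$, add these terms one at a time. As long as both signs remain, take a positive term in the left half of $X$ and a negative term in the right half. Afterwards, the partial sums move monotonically to~$y$. Since $1/\beta<1/2$, all partial sums lie in~$X$, and consecutive ones merge.
\end{proof}

\section{Linear relations between tiles} \label{s:relations}

\subsection{Threads and paths}

To compare the families $\{\T^s_x\}$ for different $s\in I=[0,1]$, we subdivide their tiles. Let $s\in I$. A \emph{piece of level $n$} at time $s$ is a pair $(n,z)$ with $z\in\Lambda$ and $z+\beta^{-n}s\in X$. We associate with it the set
\[
P(n,z)=M^n\big(\Phi(z)+\D_{z+\beta^{-n}s}\big).
\]
Its \emph{children} are the pieces $(n+1,z')$ with $T(z'+\beta^{-n-1}s)=z+\beta^{-n}s$. The pieces of level $0$ give the tiles~$\T^s_x$. By \eqref{e:sub}, each piece is the union of its children, and they are disjoint up to null sets. Here and below, we speak of a piece when we mean the associated set.

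\begin{defn}[Thread, path]
A pair $(n,z)$ is a \emph{thread} if $z+\beta^{-n}I$ lies in a cell. Its \emph{path} is the function
\[
\gamma:I\to X,\qquad \gamma(t)=T^n(z+\beta^{-n}t).
\]
For a path~$\gamma$, let $P_\gamma$ be the union of the sets $P(n,z)$ over all threads with path~$\gamma$.
\end{defn}

A thread is a piece at every time $s\in I$, and $P(n,z)$ does not depend on~$s$. By~(M), the children of a thread are threads with the same path. We have $P_\gamma\subseteq\T^s_{\gamma(s)}$ for every $s\in I$, so the diameters of the sets $P_\gamma$ are bounded by some~$\Delta$. Put
\[
\C=-\Phi\big((E+\Lambda)\cap I\big).
\]
By (K1), every bounded set contains only finitely many points of~$\C$.

\begin{lemma}\label{l:paths}
\begin{itemize}
\item[(a)] There is a ball $B\subset H$ such that every piece of level $n$ that is not a thread lies in $\mathbf p+M^nB$ for some $\mathbf p\in\C$.
\item[(b)] The number of paths $\gamma$ for which $P_\gamma$ meets a given ball of radius $1$ is uniformly bounded.
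\item[(c)] For $s\in I$ and $x\in L_s$, we have $1_{\T^s_x}=\sum_{\gamma:\,\gamma(s)=x}1_{P_\gamma}$ almost everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If the piece $(n,z)$ is not a thread, then $z+\beta^{-n}t=e\in E$ for some $t\in I$. Thus $t\in\beta^nE+\Lambda\subseteq E+\Lambda$, and $M^n\Phi(z)=-\Phi(t)+M^n\Phi(e)$.

(b) Suppose that $P_\gamma$ meets the ball. For all $t\in I$, the number $\gamma(t)-t$ lies in $\Lambda\cap[\ell-1,r]$, and $\Phi(\gamma(t)-t)$ is at bounded distance from the ball. By (K1), $\gamma(t)-t$ belongs to a set $Z$ of bounded cardinality that depends only on the ball. The function $\gamma(t)-t$ is a right-continuous step function. It can jump at $t$ only if one of the points $T^k(z+\beta^{-n}t)$, $k<n$, is a cut, where $(n,z)$ is a thread with path~$\gamma$. In that case $\gamma(t)\in E$, so $t\in E-Z$. This leaves a bounded number of possibilities for~$\gamma$.

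(c) The threads with $\gamma(s)=x$ are exactly the threads that descend from $\T^s_x$ at time~$s$. By~(a), they cover $\T^s_x\setminus\C$. If two of them have different paths, then neither descends from the other, so they meet in a null set.
\end{proof}

\subsection{To find a relation}

\begin{prop}\label{p:relation}
If (C) fails, then there is a non-zero real function $f$ on the set of paths, with finite support, such that
\begin{equation}\label{e:rel}
\sum_\gamma f(\gamma)\,1_{P_\gamma}=0\quad\text{almost everywhere on }H.
\end{equation}
\end{prop}

\begin{proof}
Take $z$ and $J$ violating (C), and generic points $x',x''\in J$ with $x'\sim x'+z$ and $x''\not\sim x''+z$. Assume that $x'<x''$; in the other case, reverse all orders below. Let $x$ be the infimum of the generic $y>x'$ in $J$ with $y\not\sim y+z$. Then $x'<x\le x''$, so there is an $\varepsilon>0$ with $(x-\varepsilon,x+\varepsilon)\subseteq J$ and the following two properties:
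\begin{itemize}
\item $y\sim y+z$ for all generic $y\in(x-\varepsilon,x)$;
\item $y\not\sim y+z$ for some generic $y\ge x$ arbitrarily close to~$x$.
\end{itemize}
Fix $n$ with $\beta^{-n}<\varepsilon$. For $u\in\Lambda$ with $t_u=\beta^nx+u\in(0,1)$, the pairs $(n,-\beta^{-n}u)$ and $(n,z-\beta^{-n}u)$ are threads. Their paths are
\[
\gamma_u(t)=T^n\big(x+\beta^{-n}(t-t_u)\big),\qquad \gamma'_u(t)=T^n\big(x+z+\beta^{-n}(t-t_u)\big).
\]
The sets $P_{\gamma_u}$ and $P_{\gamma'_u}$ lie at bounded distance from $-\Phi(u)$. By (K1), there is a $c>0$ such that, for all large~$R$, we can find $N\ge cR^{d-1}$ numbers $u$ for which both sets lie in the open ball $B(\mathbf 0,R)$. Denote the corresponding times by $t_1<\cdots<t_N$ and the paths by $\gamma_i,\gamma'_i$, and put $t_{N+1}=1$.

Choose a generic $s_i\in[t_i,t_{i+1})$ with $\gamma_i(s_i)\not\sim\gamma'_i(s_i)$, and define
\[
F_i(\gamma)=\begin{cases}1&\text{if }\gamma(s_i)\sim\gamma_i(s_i),\\-1&\text{if }\gamma(s_i)\sim\gamma'_i(s_i),\\0&\text{otherwise.}\end{cases}
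\]
By Lemmas~\ref{l:layer} and~\ref{l:paths}(c), each $F_i$ satisfies \eqref{e:rel}, with a locally finite sum. We have $F_i(\gamma_i)-F_i(\gamma'_i)=2$. If $j<i$, then $s_j<t_i$, so $\gamma_i(s_j)\sim\gamma'_i(s_j)$ and $F_j(\gamma_i)-F_j(\gamma'_i)=0$. Hence, the restrictions of $F_1,\ldots,F_N$ to the paths $\gamma_i,\gamma'_i$ are linearly independent.

By Lemma~\ref{l:paths}(b), only $\mathcal O(R^{d-2})$ of the sets $P_\gamma$ meet the shell $\{R\le\|\mathbf y\|\le R+\Delta\}$. For large~$R$, some non-trivial linear combination $F$ of the $F_i$ therefore vanishes on all the corresponding paths. Every other $P_\gamma$ lies entirely inside or entirely outside $B(\mathbf 0,R)$. Put $f(\gamma)=F(\gamma)$ if $P_\gamma\subseteq B(\mathbf 0,R)$, and $f(\gamma)=0$ otherwise. Then $f$ has finite support and satisfies~\eqref{e:rel}. It is non-zero on one of the paths $\gamma_i,\gamma'_i$.
\end{proof}

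\section{Extreme points} \label{s:extreme}

\subsection{A criterion for the tiling property}

Mignotte (\cite{Mignotte84}) proved that a relation $\beta^{k_1}\beta_2^{k_2}\cdots\beta_d^{k_d}=1$ with integers $k_j$ implies $k_1=\cdots=k_d$. Consequently, the only conjugates of modulus $\rho$ are some $\lambda=\rho e^{i\theta}$ and~$\bar\lambda$, and $\theta/\pi$ is irrational if $\lambda\notin\R$. Every linear form $\xi:H\to\R$ can be written as $\xi(\Phi(x))=\sum_{j\ge2}a_j\Gamma_j(x)$. The terms with $|\beta_j|=\rho$ make up its \emph{dominant part}.

\begin{defn}[Regular form, separated tiles]
A linear form $\xi$ on $H$ is \emph{regular} if its dominant part is non-zero and $\xi\circ\Phi$ is injective on~$\Lambda$. The tiles of $T$ are \emph{separated} if, for every regular $\xi$ and all $x\ne y$ in $X$ with $y-x\in\Lambda$, no point of $H$ maximizes $\xi$ both on $\D_x$ and on $\Phi(y-x)+\D_y$.
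\end{defn}

The regular forms are dense, and $\xi\circ M$ is regular if $\xi$ is.

In the next two lemmas, $f$ is as in Proposition~\ref{p:relation}. A thread is \emph{active} if $f$ does not vanish on its path, and $K$ is the closure of the union of the active threads. This is a non-empty compact set. All pieces are taken at one fixed time $s\in I$. Near a point of $\C$, the sets $P_\gamma$ may consist of infinitely many pieces, so we first show that these points do not span the convex hull of~$K$.

\begin{lemma}\label{l:cone}
For every $\mathbf p\in K\cap\C$, there is a set $Q\subset H$ with non-empty interior such that $\mathbf p+M^nQ\subseteq K$ for all $n$ in an infinite arithmetic progression.
\end{lemma}

\begin{proof}
Write $\mathbf p=-\Phi(t)$ with $t\in(E+\Lambda)\cap I$. For a thread $(n,z)$, put $w=z+\beta^{-n}t$. Then $w$ lies in a cell, and
\begin{equation}\label{e:w}
P(n,z)=\mathbf p+M^n\big(\Phi(w)+\D_w\big).
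\end{equation}

We claim that there are active threads of arbitrarily large level for which $\Phi(w)$ stays bounded. If $\mathbf p$ lies in an active thread, we can take its descendants containing~$\mathbf p$. Otherwise, $\mathbf p$ is a limit of points in active threads, and we may assume that each of these threads has level $0$ or a parent that is not a thread. The pieces of a given level are compact and form a locally finite family, so the levels tend to infinity. By Lemma~\ref{l:paths}(a), a thread of level $n$ in this sequence lies in $\mathbf p'+M^{n-1}B$ with $\mathbf p'\in\C$. Since $\C$ is discrete, we eventually have $\mathbf p'=\mathbf p$, and the claim follows from~\eqref{e:w}.

The numbers $w$ lie in $X$ and have bounded denominators. By (K1), one value $w$ occurs for infinitely many~$n$. Choose $q\ge1$ with $(\beta^q-1)t\in\Lambda$, such that $q$ is a multiple of the eventual periods of $w$ under $T$ and under~$\widetilde T$. Restrict $n$ to a residue class modulo $q$ in which $w$ occurs infinitely often. For all large $n$ in this class, $(n,w-\beta^{-n}t)$ is a thread, with path
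\[
t'\mapsto T^n\big(w+\beta^{-n}(t'-t)\big).
\]
This path does not depend on $n$ once $n$ is large. Indeed, choose $m$ in the residue class such that $e=T^mw$ is periodic. For small $\varepsilon\ge0$, we have $T^m(w+\varepsilon)=e+\beta^m\varepsilon$ and $T^q(e+\varepsilon)=e+\beta^q\varepsilon$. This settles the case $t'\ge t$, and the case $t'<t$ follows in the same way from the $\widetilde T$-orbit of~$w$. All these threads are therefore active, and we can take $Q=\Phi(w)+\D_w$.
\end{proof}

\begin{lemma}\label{l:hull}
We have $\conv(K\cap\C)\ne\conv(K)$.
\end{lemma}

\begin{proof}
Otherwise, $\conv(K)$ is a polytope with vertices in $\C\subset\Phi(\Q(\beta))$. Let $\xi_0$ be a form that is injective on $\Phi(\Q(\beta))$. If $\lambda$ is real, choose $\xi_0$ with zero dominant part, which is possible because $d\ge3$. A single vertex $\mathbf p$ maximizes $\xi_0$, so it also maximizes every $\xi$ close to~$\xi_0$. Take $Q$ from Lemma~\ref{l:cone}, and $\mathbf y\in Q$ with a non-zero component along the eigenvector of~$\lambda$. For all these~$\xi$, and all $n$ in an arithmetic progression, we have
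\begin{equation}\label{e:neg}
\xi(M^n\mathbf y)\le0.
\end{equation}

If $\lambda\notin\R$, choose $\xi$ with non-zero dominant part. Then $\xi(M^n\mathbf y)=A\rho^n\cos(n\theta+\psi)+o(\rho^n)$ with $A>0$. Since $\theta/\pi$ is irrational, this contradicts~\eqref{e:neg}.

If $\lambda\in\R$, let $\xi_1$ be a non-zero form that is equal to its dominant part. Then $\xi_0(M^n\mathbf y)=o(\rho^n)$ and $|\xi_1(M^n\mathbf y)|=\rho^n|\xi_1(\mathbf y)|\ne0$. For small $\varepsilon>0$ and large~$n$, one of the forms $\xi_0\pm\varepsilon\xi_1$ violates~\eqref{e:neg}.
\end{proof}

\begin{theorem}\label{t:criterion}
Let $\ell\in\Q(\beta)$. If the tiles of $T$ are separated, then any two generic points of $X$ whose difference is in $\Lambda$ merge, and $T$ has the tiling property.
\end{theorem}

\begin{proof}
By Lemmas~\ref{l:mergetile} and~\ref{l:C}, it is enough to prove~(C). Suppose that (C) fails, and take $f$ and $K$ as above. By Lemma~\ref{l:hull}, the forms whose maximum on $K$ is not attained on the finite set $K\cap\C$ make up a non-empty open set. Choose a regular $\xi$ in this set, and a point $\mathbf y\in K\setminus\C$ where $\xi$ is maximal.

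By Lemma~\ref{l:paths}(a), there is an $n$ such that all pieces of level $n$ containing $\mathbf y$ are threads. Let $U$ be a neighborhood of $\mathbf y$ that meets no other piece of level~$n$. Inside~$U$, each $P_\gamma$ coincides with the union of those among these threads that have path~$\gamma$, and this union is disjoint up to null sets. As $\mathbf y\in K$, one of these threads is active. It is the closure of its interior, so it meets $U$ in a set of positive measure. By \eqref{e:rel}, a second one is active as well.

We have found two threads $(n,z)\neq(n,z')$ that contain $\mathbf y$ and lie in~$K$. Thus $\mathbf y$ maximizes $\xi$ on both. Put $x=z+\beta^{-n}s$ and $y=z'+\beta^{-n}s$. The point $M^{-n}\mathbf y-\Phi(z)$ maximizes the regular form $\xi\circ M^n$ both on $\D_x$ and on $\Phi(y-x)+\D_y$, which is a contradiction.
\end{proof}

\subsection{Optimal pasts}

Fix a regular form~$\xi$, and set
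\[
c_k=\xi\big(\Phi(\beta^k)\big),\qquad \sigma_k(x)=\max\xi(M^k\D_x)\qquad(k\ge0,\ x\in X).
\]
We have $c_k\neq0$ and
\begin{equation}\label{e:ck}
c_k=A\rho^k\cos(k\theta+\psi)+o(\rho^k)
\end{equation}
with $A>0$, where the cosine is $\pm1$ if $\lambda$ is real. By (K3),
\begin{equation}\label{e:dp}
\sigma_k(x)=\max_{y\in T^{-1}\{x\}}\big(c_k\,b(y)+\sigma_{k+1}(y)\big).
\end{equation}
The set $T^{-1}\{x\}=X\cap(x+\Z)/\beta$ is an arithmetic progression with difference $1/\beta$, along which $b$ increases in steps of~$1$. Its \emph{leading} element for the index $k$ is its largest element if $c_k>0$, and its smallest element if $c_k<0$. We write $\osc g=\sup g-\inf g$.

\begin{lemma}\label{l:pasts}
Suppose that $x\neq y$, that $y-x\in\Lambda$, and that some point maximizes $\xi$ both on $\D_x$ and on $\Phi(y-x)+\D_y$. Then $x$ and $y$ have pasts $(x_k)$ and $(y_k)$ such that, for all $k\ge0$, the points $x_{k+1}$ and $y_{k+1}$ attain the maximum in \eqref{e:dp} for $x_k$ and $y_k$ respectively, and
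\begin{equation}\label{e:differ}
\sigma_k(x_k)\ne\sigma_k(y_k).
\end{equation}
Moreover, $z_k=y_k-x_k\in\Lambda\setminus\{0\}$, and the integers $d_k=\beta z_{k+1}-z_k$ satisfy
\begin{equation}\label{e:conj}
\Gamma_j(z_k)=-\sum_{i\ge0}d_{k+i}\,\beta_j^i\qquad(2\le j\le d).
\end{equation}
\end{lemma}

\begin{proof}
Take pasts representing the common point. All their tails are optimal, which gives the statement on~\eqref{e:dp}. We have $d_k=b(y_{k+1})-b(x_{k+1})$, so $z_k\in\Lambda$, and $z_k\ne0$ because $x\ne y$. The two pasts represent the same point, so $\Phi(z_0)=-\sum_{i\ge0}d_i\Phi(\beta^i)$. Together with $z_0=\beta^kz_k-\sum_{i<k}d_i\beta^i$, this gives
\[
\Phi(\beta^kz_k)=-\sum_{i\ge k}d_i\,\Phi(\beta^i),
\]
which is~\eqref{e:conj}. Applying $\xi$, we get $\sigma_k(x_k)-\sigma_k(y_k)=\xi(\Phi(\beta^kz_k))\neq0$.
\end{proof}

We now give two different reasons why such pasts cannot exist. The first one contradicts~\eqref{e:differ}.

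\begin{prop}\label{p:ends}
The tiles of $T$ are separated if one of the following conditions holds.
\begin{itemize}
\item[(i)] The points $\ell_1,\ell_2,r_1,r_2$ lie in $[\ell+3/\beta,\,r-3/\beta]$.
\item[(ii)] The number $\lambda$ is real, and $\ell_1,r_1$ lie in $[\ell+1/\beta,\,r-1/\beta]$.
\end{itemize}
\end{prop}

\begin{proof}
Put $\kappa=3$ in case (i) and $\kappa=1$ in case~(ii). Let $F$ be the set of the four points, respectively the two points, in the hypothesis. A right-continuous step function with all its jumps in $F$ is constant on each of the intervals
\[
Z^-=[\ell,\ell+\kappa/\beta),\qquad Z^+=[r-\kappa/\beta,r).
\]

Call an index $k$ \emph{strong} if $\kappa|c_k|>|c_{k+1}|$, and \emph{weak} otherwise. In case~(ii), all large indices are strong by~\eqref{e:ck}. In case~(i), two consecutive large indices cannot both be weak. Indeed, \eqref{e:ck} gives $c_{k+2}=2\,\mathrm{Re}(\lambda)\,c_{k+1}-\rho^2c_k+o(\rho^k)$. If $k$ and $k+1$ are weak, we get
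\[
|c_{k+2}|\le\big(\tfrac23+\tfrac19\big)|c_{k+2}|+o(\rho^k).
\]
Then $c_k$ and $c_{k+1}$ are both $o(\rho^k)$, which is incompatible with~\eqref{e:ck}. Fix $k_0$ such that these statements hold for all indices from $k_0$ on.

Let $J=[a,a')\subseteq X$ have length at least $1/\beta$, and set
\[
G_{k,J}(x)=\max\{c_k\,b(y):\ y\in J\cap T^{-1}\{x\}\}.
\]
This is a right-continuous step function on $X$ with oscillation at most~$|c_k|$. Its only possible jump is downward at $\widetilde Ta'$ if $c_k>0$, and upward at $Ta$ if $c_k<0$.

For $N>k_0$, define $g_N=0$, and define $g_k$ for $k_0\le k<N$ by the recursion~\eqref{e:dp}. We prove by downward induction that
\begin{itemize}
\item[(a)] $g_k$ is a right-continuous step function with all its jumps in $F$, and $\osc g_k\le|c_k|$;
\item[(b)] if $k$ is strong or $k=N$, then $g_k$ is a constant plus a non-negative multiple of $1_J$, where $J=[\ell,r_1)$ or $J=[\ell_1,r)$.
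\end{itemize}

Let $k<N$ be strong. Counted from the leading one, the first $\kappa$ preimages of any $x$ all lie in $Z^+$ (if $c_k>0$) or all lie in $Z^-$ (if $c_k<0$), and $g_{k+1}$ is constant there. Every other preimage loses at least $\kappa|c_k|>\osc g_{k+1}$ in the term $c_k\,b(y)$. So the maximum is attained only at the leading preimage, and $g_k$ is $G_{k,X}$ plus a constant. This gives (a) and~(b).

Let $k<N$ be weak, so that we are in case~(i). Then (b) applies to the index $k+1$, say $g_{k+1}=C+C'1_J$ with $C'\ge0$. Hence
\[
g_k=C+\max\big(G_{k,X},\ C'+G_{k,J}\big).
\]
Both functions in the maximum have oscillation at most $|c_k|$ and jump only in $F=\{\ell_1,\ell_2,r_1,r_2\}$. The same is then true for~$g_k$, and the induction is complete.

As $N\to\infty$, the function $g_k$ converges uniformly to~$\sigma_k$. Thus, for $k\ge k_0$, the function $\sigma_k$ is constant on $Z^-$ and on~$Z^+$, and $\osc\sigma_k\le|c_k|$. Take a strong $k\ge k_0$. As before, the maximum in \eqref{e:dp} is attained only at the leading preimage. For pasts as in Lemma~\ref{l:pasts}, the points $x_{k+1}$ and $y_{k+1}$ would both lie in $Z^+$ or both lie in~$Z^-$. This contradicts~\eqref{e:differ}.
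\end{proof}

The second reason is arithmetic, and it needs no assumption on~$\ell$.

\begin{prop}\label{p:norm}
If $\beta>\big(15\,(1-\rho)^{-3}\log\beta\big)^d$, then the tiles of $T$ are separated.
\end{prop}

\begin{proof}
Put $\delta=1-\rho$ and $L=\lceil\delta^{-1}\log(\beta+1)\rceil+1$. The hypothesis implies $\beta>4$, so
\[
L\le3\delta^{-1}\log\beta,\qquad(\beta+1)\rho^{L-1}\le1.
\]

We first bound the oscillation of~$\sigma_k$. Given a past $(u_i)$ of one point of~$X$, any other point of $X$ has a past $(u'_i)$ with $|u'_i-u_i|<1/\beta$ for all $i\ge1$. The corresponding digits differ by $\beta(u'_{i+1}-u_{i+1})-(u'_i-u_i)$, which is an integer of modulus less than~$2$. Hence $\osc\sigma_k\le\sum_{i\ge k}|c_i|$, and \eqref{e:ck} gives $\osc\sigma_{k+1}\le2A\rho^k/\delta$ for large~$k$.

Next, there are arbitrarily large $k$ such that
\begin{equation}\label{e:block}
|c_i|\ge\frac{A\rho^i}{2L}\qquad\text{for all }k\le i<k+L.
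\end{equation}
This is clear if $\lambda$ is real. Otherwise, the $L$ points $\pi/2-i\theta$, $0\le i<L$, leave a gap of length at least $\pi/L$ in $\R/\pi\Z$. Its midpoint $\phi$ satisfies $|\cos(\phi+i\theta)|\ge\sin\frac{\pi}{2L}\ge\frac1L$ for $0\le i<L$. Since $k\theta+\psi$ comes arbitrarily close to $\phi$ modulo~$\pi$ for arbitrarily large~$k$, we obtain~\eqref{e:block}.

Suppose that there are pasts as in Lemma~\ref{l:pasts}, and take a large $k$ satisfying~\eqref{e:block}. For $k\le i<k+L$, a preimage that attains the maximum in \eqref{e:dp} is at most $\osc\sigma_{i+1}/|c_i|\le4L/\delta$ steps away from the leading one. So $x_{i+1}$ and $y_{i+1}$ lie within $(4L/\delta+1)/\beta$ of the same endpoint of~$X$, and
\[
|z_{i+1}|\le\frac{4L/\delta+1}{\beta},\qquad|d_i|\le\frac{4L}{\delta}+2\qquad(k\le i<k+L).
\]
For all other~$i$, we have $|d_i|<\beta+1$. By \eqref{e:conj},
\[
|\Gamma_j(z_{k+1})|\le\frac1\delta\Big(\frac{4L}\delta+2+(\beta+1)\rho^{L-1}\Big)\le15\,\delta^{-3}\log\beta\qquad(2\le j\le d).
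\]
The norm of the non-zero algebraic integer $z_{k+1}$ therefore has modulus at most $\beta^{-1}(15\,\delta^{-3}\log\beta)^d<1$, which is impossible.
\end{proof}

\section{Tilings} \label{s:tilings}

\subsection{Non-sofic shifts}

From now on, $\ell$ is an arbitrary real number, and we write $T_\ell$ when the dependence on $\ell$ matters. We say that $T_\ell$ \emph{merges almost everywhere} if the hypothesis of Lemma~\ref{l:mergetile} holds.

We need the following result of Lasota, Li and Yorke (\cite{LY73,LiY78}). Let $S$ be a piecewise affine expanding map on a finite union of intervals, and let $N$ be a forward invariant set of positive measure. Then the averages of the images of Lebesgue measure on $N$ converge in $L^1$ to an absolutely continuous invariant measure, and the support of this measure is a finite union of non-degenerate closed intervals.

\begin{prop}\label{p:perturb}
Let $\ell\notin\Q(\beta)$. If $T_\ell$ does not merge almost everywhere, then neither does $T_{\ell'}$, for all $\ell'$ close to~$\ell$.
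\end{prop}

\begin{proof}
Let $Z$ be the finite set of all $z\in\Lambda\cap(-1,1)$ with $|\Gamma_j(z)|\le C$ for $2\le j\le d$, where $C\ge(\beta+1)/(1-\rho)$. The map
\[
S_\ell(x,z)=\big(Tx,\ T(x+z)-Tx\big)
\]
sends $Y_\ell=\{(x,z):\ z\in Z,\ x\in X\cap(X-z)\}$ into itself, and it is piecewise affine with slope~$\beta$. For large~$C$, the points whose orbits never reach $\{z=0\}$ form a set of positive measure. By the result above, there is a non-empty finite union $W$ of non-degenerate closed intervals in $\overline{Y_\ell}\cap\{z\neq0\}$ such that $S_\ell W=W$ up to finitely many points.

Say that $(x,z)$ has \emph{order} $k\in\Z$ if $x\in\beta^k\ell+\Lambda$. Since $\ell\notin\Q(\beta)$, a point has at most one order, and periodic points have none. The discontinuities of $S_\ell$ have order~$-1$. The endpoints of $Y_\ell$ have order~$0$, and they include the one-sided images of the discontinuities. Taking a one-sided image raises the order by~$1$.

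Every endpoint of $W$ is a one-sided image of a discontinuity or of an endpoint of~$W$. Going backwards, we see that it is periodic or has an order $k\ge0$. In particular, no endpoint of $W$ is a discontinuity. Put $\varepsilon=|\ell'-\ell|$, and let $W'$ be obtained from $W$ by adding the closed $\beta^k\varepsilon$-neighborhood of each endpoint of order~$k$, for all~$k$. We claim that $S_{\ell'}(W'\cap Y_{\ell'})\subseteq W'$ for small~$\varepsilon$.

The affine formulas for the branches do not depend on~$\ell$, and the discontinuities move by $\varepsilon/\beta$. We distinguish three kinds of points of $W'\cap Y_{\ell'}$.
\begin{itemize}
\item The point lies within $\varepsilon/\beta$ of a discontinuity of~$S_\ell$. This discontinuity is then interior to~$W$, so both its one-sided images are endpoints of $W$ of order~$0$. The point is sent to within $\varepsilon$ of one of them.
\item The point lies within $\beta^k\varepsilon$ of an endpoint of order~$k$. It is sent to within $\beta^{k+1}\varepsilon$ of the image of this endpoint, which is an interior point of $W$ or an endpoint of order $k+1$.
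\item Any other point lies in $W$ and has the same image under $S_{\ell'}$ as under~$S_\ell$.
\end{itemize}
This proves the claim. The set $W'\cap Y_{\ell'}$ has positive measure, and its points never reach $\{z=0\}$.
\end{proof}

Putting everything together, we obtain the main result.

\begin{theorem}\label{t:main}
Let $\beta>2$ be a Pisot unit of degree $d\ge3$, and let $\rho$ be the largest modulus of its other conjugates. Let $\ell\in\R$, $r=\ell+1$, and $Tx=\beta x-\lfloor\beta x-\ell\rfloor$ on $[\ell,r)$. Assume that one of the following conditions holds.
\begin{itemize}
\itemsep3pt
\item[(i)] The points $T\ell$, $T^2\ell$, $\widetilde Tr$, $\widetilde T^2r$ lie in $[\ell+3/\beta,\,r-3/\beta]$.
\item[(ii)] The conjugate of modulus $\rho$ is real, and $T\ell$, $\widetilde Tr$ lie in $[\ell+1/\beta,\,r-1/\beta]$.
\item[(iii)] We have $\beta>\big(15\,(1-\rho)^{-3}\log\beta\big)^d$.
\end{itemize}
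Then the translates of the natural extension domain $\widehat X$ by $\Z^d$ tile~$\R^d$ up to null sets. In the finite case, $\{\Phi(x)+\D_x\}_{x\in\Z[\beta]\cap X}$ is a tiling of~$H$, and (W) holds.
\end{theorem}

\begin{proof}
For $\ell\in\Q(\beta)$, the map $T$ merges almost everywhere by Propositions~\ref{p:ends} and~\ref{p:norm} and Theorem~\ref{t:criterion}.

Let $\ell\notin\Q(\beta)$. The points in (i) and (ii) cannot be endpoints of the intervals given there, since such an equality would force $\ell\in\Q(\beta)$. They depend continuously on $\ell$ nearby, so the condition that holds for $\ell$ also holds for all $\ell'\in\Q(\beta)$ close to~$\ell$. By Proposition~\ref{p:perturb}, $T$ merges almost everywhere.

The theorem now follows from Lemmas~\ref{l:onto} and~\ref{l:mergetile}, (K2) and~(K5).
\end{proof}

Since $\widehat T\mathbf x\equiv M\mathbf x\pmod{\Z^d}$, the projection $\widehat X\to\R^d/\Z^d$ is then a measure theoretical isomorphism between the natural extension of $T$ and the toral automorphism given by~$M$.

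\subsection{Linear mod 1 transformations}

The translation $x\mapsto x-\ell$ conjugates $T$ to $\beta x+\alpha\bmod1$ on $[0,1)$, where $\alpha=(\beta-1)\ell$. We say that the latter map has the tiling property if $T$ has it.

\begin{cor}\label{c:alpha}
Let $\beta$ be a Pisot unit of degree $d\ge3$. Then $\beta x+\alpha\bmod1$ has the tiling property for all $\alpha\in[0,1)$ outside a set of measure at most $26/\beta$. If the conjugate of modulus $\rho$ is real, the bound can be replaced by $4/\beta$.
\end{cor}

\begin{proof}
For the first statement, we may assume $\beta>26$. Put $u=r_1-\ell\in(0,1]$. Modulo~$1$, we have
\[
\ell_1-\ell\equiv\alpha,\qquad u\equiv\alpha+\beta,\qquad\ell_2-\ell\equiv(\beta+1)\alpha,\qquad r_2-\ell\equiv(\beta+1)u-\beta.
\]
In condition~(i), each of $\ell_1$ and $r_1$ excludes a set of measure $6/\beta$. Each of $\ell_2$ and $r_2$ excludes a set of measure at most $\frac6\beta\cdot\frac{\lceil\beta+1\rceil}{\beta+1}\le\frac7\beta$. For the second statement, we may assume $\beta>4$, and each of the two points in (ii) excludes a set of measure $2/\beta$.
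\end{proof}

\begin{cor}\label{c:most}
Fix $d\ge3$. Among the Pisot units of degree $d$ and trace~$a$, the proportion of those for which $\beta x+\alpha\bmod1$ has the tiling property for every $\alpha$ tends to $1$ as $a\to\infty$.
\end{cor}

\begin{proof}
Write a monic integer polynomial of degree~$d$, with trace $a$ and constant term $\pm1$, as
\[
p(x)=x^d-a\,x\,g(x)\pm1,
\]
where $g$ is monic of degree $d-2$ with coefficients in $a^{-1}\Z$. If $p$ is the minimal polynomial of a Pisot number, then the coefficients of $g$ are bounded in terms of~$d$, for large~$a$. For $g$ in a bounded set, Rouch\'e's theorem shows that $d-1$ roots of $p$ are within $o(1)$ of the roots of $x\,g(x)$, uniformly as $a\to\infty$. The remaining root is $a+\mathcal O(1)$.

Let $\mathcal G_t\subset\R^{d-2}$ be the set of monic real polynomials of degree $d-2$ all of whose roots have modulus at most~$t$. It is bounded and semialgebraic, and $\vol\mathcal G_t=t^{(d-1)(d-2)/2}\vol\mathcal G_1>0$. Fix a small $\eta>0$. There are at most $(2+o(1))\,a^{d-2}\vol\mathcal G_{1+\eta}$ Pisot units of degree $d$ and trace~$a$. On the other hand, if $g\in\mathcal G_{1-2\eta}$ and $a$ is large, then $d-1$ roots of $p$ have modulus at most $1-\eta$. Such a $p$ is irreducible, because no monic integer factor of $p$ can have all its roots in the open unit disk. This gives $(2+o(1))\,a^{d-2}\vol\mathcal G_{1-2\eta}$ Pisot units, and they satisfy (iii) for large~$a$. Now let $\eta\to0$.
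\end{proof}

\subsection{Symmetric $\beta$-transformations}

For $\ell=-1/2$, we are in the finite case, and $\ell_k=-r_k$ for $k=1,2$ whenever these points are not endpoints of~$X$. Let $\langle x\rangle$ denote the distance from $x$ to the nearest integer. Then $|r_1|=\langle\beta/2\rangle$ and $|r_2|=\langle\beta\langle\beta/2\rangle\rangle$, so Theorem~\ref{t:main} and Corollary~\ref{c:most} take the following form.

\begin{cor}\label{c:sym}
Let $\beta>2$ be a Pisot unit of degree $d\ge3$. The symmetric $\beta$-transformation gives a tiling of $H$ in each of the following cases.
\begin{itemize}
\itemsep3pt
\item[(i)] Both $\langle\beta/2\rangle$ and $\langle\beta\langle\beta/2\rangle\rangle$ are at most $1/2-3/\beta$.
\item[(ii)] The conjugate of modulus $\rho$ is real, and $\beta$ is at distance at least $2/\beta$ from every odd integer.
\item[(iii)] We have $\beta>\big(15\,(1-\rho)^{-3}\log\beta\big)^d$.
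\end{itemize}
In particular, it gives a tiling for almost all Pisot units of degree~$d$, counted by trace.
\end{cor}

\begin{remark}
Some lower bound on $\beta$ is needed in Theorem~\ref{t:main}, because the $d$-Bonacci numbers tend to $2$ from below and give covering degree $d-1$ (\cite{Hejda18}). We do not know a Pisot unit $\beta>2$ and a number $\ell$ for which the tiling property fails. By Theorem~\ref{t:criterion} and Proposition~\ref{p:perturb}, if there is such an example with $d\ge3$, then there is one with $\ell\in\Q(\beta)$, and two of its tiles have a common extreme point in a regular direction.
\end{remark}

\end{document}
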